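\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{construction}[definition]{Construction}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bW}{\mathbb W}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cA}{\mathbf A}
\newcommand{\cB}{\mathbf B}
\newcommand{\cF}{\mathbf F}
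\newcommand{\cG}{\mathbf G}
\newcommand{\Prof}[1]{#1\text{-}\mathbb{P}\mathrm{rof}}
\newcommand{\Mat}[1]{#1\text{-}\mathbb{M}\mathrm{at}}
\newcommand{\Mod}{\mathbb{M}\mathrm{od}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\tc}{\mathbin{;}}
\newcommand{\ov}{\overline}
\newcommand{\ja}{\mathsf a}
\newcommand{\jb}{\mathsf b}
\newcommand{\jc}{\mathsf c}
\newcommand{\jd}{\mathsf d}
\newcommand{\jt}{\mathsf t}
\newcommand{\Lil}{\mathcal L_{\infty,\lambda}}

\title{Double categories of profunctors over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kawase characterized the virtual double categories of profunctors enriched in a unital, iso-fibrant base. We give a characterization with no hypothesis on the base: they are the unital parts of the augmented virtual double categories generated by atoms under versatile collages. Iso-fibrancy can simply be deleted from Kawase's theorem, but without units the atoms must be allowed to lie outside the double category being characterized. We prove that an internal characterization is then impossible: the class in question is not definable in the infinitary logic $\Lil$ for any $\lambda$. We do obtain an internal one for bases with restrictions and approximate units, which include all multicategories with finite limits.
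\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Enriched categories, functors and profunctors assemble into a virtual double category, inside which much of enriched category theory can be carried out. The construction is very general. Following Leinster \cite{Lei02}, every virtual double category $\bX$ is a base of enrichment and gives rise to a virtual double category $\Prof\bX$. This paper is about recognizing the virtual double categories that arise in this way.

Kawase \cite[Theorem 4.25]{Kaw25} solved this problem under two hypotheses on the base: that it has loose units, and that it is iso-fibrant. He showed that $\bL$ is admissibly equivalent to $\Prof\bX$ for such an $\bX$ exactly when:
\begin{itemize}
\item $\bL$ has all large \textit{versatile collages};
\item every object of $\bL$ is such a collage of objects from an iso-fibrant full sub-double category of \textit{collage-atomic} objects.
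\end{itemize}
The atoms are the objects of $\bX$, which become one-object categories by means of their units. Without units there may be no atoms at all. This already happens for the multicategory of finite abelian groups (Example~\ref{ex:finab}).

We remove both hypotheses. Call an augmented virtual double category \textit{atomically generated} if it has large versatile collages and each of its objects is an atom or a collage of atoms. Our main theorem (Theorem~\ref{thm:main}) says that the double categories $\Prof\bX$, with $\bX$ arbitrary, are exactly the \textit{unital parts} of the atomically generated ones. If the atoms have units, the unital part is everything. In that case we recover Kawase's theorem with iso-fibrancy deleted from both sides (Corollary~\ref{cor:unital}).

The general criterion refers to an extension of $\bL$, whereas Kawase's refers only to diagrams in $\bL$. One would prefer an internal criterion that is valid for all bases. We show that there is none, in the following sense. For every cardinal $\lambda$, we construct a base $\bX$ and a virtual equipment $\bL\subseteq\Prof\bX$ that satisfies the same sentences of $\Lil$ as $\Prof\bX$, but is not equivalent to $\Prof\bW$, or even to $\Mod(\bW)$, for any $\bW$ (Theorem~\ref{thm:no}). For suitable $\lambda$, this logic expresses Kawase's conditions and any other universal property of diagrams of bounded size.

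An internal criterion does exist well beyond the unital case. Among virtual equipments, the $\Prof\bX$ for which $\bX$ has restrictions and \textit{approximate units} are characterized by Kawase's two conditions, with atomicity required only \textit{locally} (Theorem~\ref{thm:approx}). This covers enrichment in any multicategory with finite limits.

\medskip
\paragraph{\textbf{Related work}}
The closest work is \cite{Kaw25}. We use its theory of versatile colimits throughout, and the proof of Theorem~\ref{thm:recognition} is a relative form of its nerve argument. Bicategories of profunctors were characterized by Street \cite{Str81} and by Carboni, Kasangian and Walters \cite{CKW87}. Garner and Shulman \cite{GS16} exhibit enrichment in a locally cocomplete equipment as a free cocompletion, and Arkor \cite{Ark24} has announced a cocompletion property for virtual double categories with units. Collapses and exactness of virtual equipments are studied in \cite{Sch15,AM24}. In all of these, the bases or equipments under study have units. Fujii and Lack \cite{FL25} allow arbitrary bases and prove that enrichment is a parametric right adjoint, which is a different question from describing its image. Adjoining formal units is a standard device (cf.\ \cite{DPP06}), and Section~\ref{sec:approx} adapts the calculus of fractions of \cite{GZ67}.

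\medskip
\paragraph{\textbf{Outline}}
Section~\ref{sec:prelim} fixes the language. In Section~\ref{sec:collages} we glue $\bX$ to $\Prof\bX$ and prove a descent property of collages. Section~\ref{sec:axiom} contains the characterization theorems, and Section~\ref{sec:no} the impossibility theorem.

\medskip
\paragraph{\textbf{Notation and terminology}}
We follow \cite{Kaw25}. Members of a fixed Grothendieck universe $\mathcal U_1$ are called \textit{large}. Enriched categories have large sets of objects, while double categories may be of any size. Composition is written in diagrammatic order, as $f\tc g$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Augmented virtual double categories}
An \textit{augmented virtual double category} (AVDC) \cite{Kou20} has objects, tight arrows $A\to B$, loose arrows $A\lto B$, and cells $(p_1,\dots,p_n)\To v$. The top of a cell is a loose path of length $n\ge0$, and its bottom $v$ is a loose path of length $1$ or $0$. The cell is accordingly \textit{1-coary} or \textit{0-coary}. It lies \textit{over} $(f,g)$ if these are its two tight sides. We write $1_p$ and $1_f$ for the identity cells on a loose and on a tight arrow; the latter has empty top and bottom. Discarding all 0-coary cells other than the $1_f$ from $\bX$ gives an AVDC $\bX^\flat$. We identify virtual double categories (VDCs) with AVDCs of this form.

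A cell $\chi$ over $(f,g)$ with top of length $\le1$ is \textit{cartesian} if every cell with the same bottom over $(h\tc f,k\tc g)$ is $\beta\tc\chi$ for a unique $\beta$ over $(h,k)$. If $\chi$ is cartesian, then $\beta$ is cartesian exactly when $\beta\tc\chi$ is. A cartesian cell over invertible arrows is invertible. A loose arrow that is the top of a cartesian cell is a \textit{restriction}. It is written $p(f,g)$ if the bottom is $p$, and $B(f,g)$ if the bottom is the empty path at $B$. The restriction $U_B=B(\id,\id)$ is the \textit{loose unit} of $B$. The \textit{unital part} of an AVDC is the full sub-AVDC on the objects that have a loose unit. A \textit{virtual equipment} is an AVDC with all restrictions.

A tight arrow $f$ is \textit{pulling} if all restrictions $p(f,\id)$ and $q(\id,f)$ of loose arrows exist. An invertible tight arrow is \textit{admissible} if it and its inverse are pulling, and an AVDC is \textit{iso-fibrant} if all its invertible tight arrows are admissible. An equivalence of AVDCs is \textit{admissible} if the components of its unit and counit are. Admissible equivalences compose \cite[Corollary 3.54]{Kaw25}. Every equivalence between virtual equipments is admissible.

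\begin{fact}[{\cite[Proposition 3.8]{Kou20}}]\label{fact:equiv}
A functor $\Phi\colon\bK\to\bL$ is an equivalence if and only if it is bijective on tight arrows and on cells with any given boundary, and one can choose isomorphisms $\varepsilon_A\colon\Phi A'\to A$ for $A\in\bL$ such that every $p\colon A\lto B$ receives an invertible cell $\Phi p'\To p$ over $(\varepsilon_A,\varepsilon_B)$.
\end{fact}

\begin{lemma}\label{lem:surj}
Suppose that $\Phi\colon\bK\to\bL$ is surjective on objects, surjective on loose arrows with given ends, and bijective on tight arrows and on cells with any given boundary. Then $\Phi$ is an admissible equivalence.
\end{lemma}
\begin{proof}
Choosing lifts of objects and of loose arrows defines $\Psi$ with $\Phi\Psi=\mathrm{Id}$. Lifting identities defines an invertible transformation $\mathrm{Id}\To\Psi\Phi$. It remains to see that a tight arrow $k\colon A\to B$ with $\Phi k=\id$ is pulling. Given $p\colon B\lto C$, lift $\Phi p$ to $p'\colon A\lto C$. Then $1_{\Phi p}$ lifts to an invertible cell $p'\To p$ over $(k,\id)$. The other side is symmetric.
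\end{proof}

\subsection{Enriched categories}
Let $\bX$ be an AVDC. An \textit{$\bX$-category} $\cA$ has a large set of objects $a$, each with a color $|a|\in\bX$. It has homs $\cA(a,a')\colon|a|\lto|a'|$, and identity and composition cells subject to the usual laws. An \textit{$\bX$-functor} $F$ has a map on objects, tight arrows $F_a\colon|a|\to|Fa|$, and cells $F_{aa'}$ between homs that preserve identities and composition. An \textit{$\bX$-profunctor} $P\colon\cA\lto\cB$ has components $P(a,b)\colon|a|\lto|b|$ with commuting actions of $\cA$ and $\cB$.

A cell $(P_1,\dots,P_n)\To Q$ over $(F,G)$ is a family of cells
\[
(P_1(a_0,a_1),\dots,P_n(a_{n-1},a_n))\To Q(Fa_0,Ga_n)
\]
over $(F_{a_0},G_{a_n})$ that is \textit{balanced} at each vertex $0\le i\le n$. This means that a hom inserted at that vertex gives the same result whether it is absorbed to the left or to the right. Absorbing to the left means acting on $P_i$ or, if $i=0$, acting on $Q$ through $F$; the right is symmetric. A 0-coary cell is a cell whose bottom is a hom profunctor.

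These data form the AVDC $\Prof\bX$, which depends only on $\bX^\flat$ and is 2-functorial in $\bX$. It is a virtual equipment if $\bX$ has restrictions of loose arrows. The full sub-AVDC on categories with a single object $*$ is the AVDC $\Mod(\bX)$ of monoids and bimodules \cite{CS10}. One also has $\Prof\bX=\Mod(\Mat\bX)$, where $\Mat\bX$ is the VDC of matrices. The loose unit of a monoid is its regular bimodule.

An enriched category is \textit{normal} if its identity cells $()\To\cA(a,a)$ are invertible. A $\Mod(\bX)$-category is \textit{strictly normal} if each $\cA(a,a)$ is the regular bimodule of $|a|$, with its canonical unit cell. Every normal $\Mod(\bX)$-category is isomorphic to a strictly normal one.

\begin{lemma}\label{lem:normal}
The forgetful functor $\Prof{\Mod(\bX)}\to\Prof\bX$ restricts to an isomorphism on the full sub-AVDC of strictly normal categories.
\end{lemma}
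\begin{proof}
Color each object $a$ of an $\bX$-category by the monoid $\cA(a,a)$. Homs and components of profunctors are then bimodules, and the $F_{aa}$ are homomorphisms. Every structure cell, and every component of a cell, is a cell of $\Mod(\bX)$: the required equations are the instances of the axioms in which an object is repeated. So everything lifts.

The lift is unique. Indeed, for strictly normal categories the unit laws and the universal property of $U_{|a|}$ force the action of $\cA(a,a)$ to be the given bimodule action, and $F_{aa}$ to be the cell of the homomorphism $F_a$. Hence the monoid, bimodule and homomorphism structures are determined by the underlying data in $\bX$.
\end{proof}

\section{Collages in augmented virtual double categories}\label{sec:collages}
\subsection{Gluing the base to its profunctors}
\begin{construction}
For an AVDC $\bX$, let $\bX^+$ have the same objects and tight arrows, and the loose paths of length $\le1$ as loose arrows. Its cells are the cells of $\bX$ between the concatenated paths. The empty paths are loose units in $\bX^+$, so each $x\in\bX$ determines a one-object $\bX^+$-category with empty path as hom. We denote it by $x$ again.

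Let $\ov\bX\subseteq\Prof{\bX^+}$ have as objects the $\bX$-categories and the objects $x\in\bX$. Its loose arrows are the profunctors all of whose components have length $1$. It contains all tight arrows and all cells between these.
\end{construction}

By the unit laws, the actions of an object $x\in\bX$ are trivial, and balancing at $x$ is automatic. Thus $\bX$ and $\Prof\bX$ are both full sub-AVDCs of $\ov\bX$. The arrows between them are as follows.
\begin{itemize}
\item A tight arrow $x\to\cA$ is an object $a$ together with a tight arrow $x\to|a|$.
\item A tight arrow $l\colon\cA\to x$ consists of \textit{coprojections} $l_a\colon|a|\to x$ and 0-coary cells $l_{aa'}\colon\cA(a,a')\To()$ compatible with identities and composition. We call it a \textit{cocone}.
\item A loose arrow $\cA\lto x$ or $x\lto\cA$ is a family of loose arrows of $\bX$ with an action of $\cA$. We call it a \textit{module}.
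\end{itemize}
By \cite[Propositions 2.73, 3.57 and 3.58]{Kaw25}, these are Kawase's tight cocones and modules for the diagram $\cA$. His modulations of types 1, 2 and 3 are the cells of $\ov\bX$ in which one top vertex is $\cA$ and all other vertices lie in $\bX$. A cell $P\To Q$ of $\ov\bX$ between loose arrows is \textit{pointwise cartesian} if its components are cartesian in $\bX$.

\subsection{Versatile collages}
In this language, \cite[Definitions 3.29 and 4.2]{Kaw25} read as follows.

\begin{definition}
Let $\cA$ be an $\bL$-category. A cocone $\xi\colon\cA\to\Xi$ is a \textit{(large) versatile collage} if the following hold in $\ov\bL$.
\begin{enumerate}
\item[(T)] Every cocone $\cA\to L$ is $\xi\tc f$ for a unique $f\colon\Xi\to L$.
\item[(L)] Each $\xi_a$ is pulling. Every module $\cA\lto L$ admits a pointwise cartesian cell over $(\xi,\id)$ to a loose arrow $\Xi\lto L$, and symmetrically for modules $L\lto\cA$.
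\item[(M)] Take the boundary of a cell in $\bL$, and one top vertex of it that equals $\Xi$. Replace that vertex by $\cA$, the adjacent top arrows by their pointwise restrictions along $\xi$, and the adjacent sides by their composites with $\xi$. Then precomposition is a bijection from cells with the old boundary to cells with the new one.
\end{enumerate}
We also say that $\Xi$ is a collage \textit{of} the colors $|a|$. If $\cA$ is a monoid, $\xi$ is a \textit{versatile collapse}. An object $A\in\bL$ is \textit{collage-atomic}, or an \textit{atom}, if for every versatile collage $\xi$, each $A\to\Xi$ is $h\tc\xi_a$ for a unique pair $(a,h)$.
\end{definition}

We use the following results of \cite{Kaw25}. None of them assumes iso-fibrancy.

\begin{fact}\label{fact:kaw}\quad
\begin{enumerate}
\item\label{k:unique} (Proposition 3.49.) If $\xi$ is a versatile collage, then $\xi\tc k$ is one if and only if $k$ is an admissible isomorphism. Hence, in a virtual equipment with versatile collages, every cocone satisfying (T) is versatile.
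\item\label{k:invariant} (Theorems 3.55 and 3.56, Lemma 4.17.) Admissible equivalences preserve versatile collages, their existence, and atoms.
\item\label{k:strong} (Theorem 3.60, Corollary 3.61.) For a versatile collage $\xi\colon\cA\to\Xi$, the cells $\xi_{aa'}$ are cartesian, and $\Xi$ has a loose unit.
\item\label{k:flat} (Lemma 4.4, Theorem 4.5 and their proofs.) For any $\bX$, each $(\Prof\bX)$-category $\cF$ has a versatile collage $\cF^\natural$ in $\Prof\bX$. Its objects are the pairs $(s,a)$ with $s\in\cF$ and $a\in|s|$. The color of $(s,a)$ is $|a|$, and the homs are $\cF(s,s')(a,a')$. The coprojections send $a$ to $(s,a)$ and are the identity on colors. Restriction along them is reindexing, and a module $(m_s)$ corresponds to the profunctor with components $m_s(a,b)$. The same construction gives versatile collapses in $\Mod(\bX)$.
\end{enumerate}
\end{fact}

\subsection{Descent along collages}
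A \textit{presentation} in $\bL$ is a tight arrow $\cA\to L$ of $\ov\bL$ that is either a versatile collage or the identity of an object of $\bL$.

\begin{proposition}\label{prop:descent}
Let $\xi_i\colon\cA_i\to L_i$ be presentations, for $0\le i\le n$.
\begin{enumerate}
\item\label{d:loose} Every $p\colon L_0\lto L_1$ is the bottom of a pointwise cartesian cell $P\To p$ over $(\xi_0,\xi_1)$. Every $P\colon\cA_0\lto\cA_1$ is the top of one.
\item\label{d:cart} Pointwise cartesian cells are cartesian in $\ov\bL$, and so is $1_{\xi_0}$.
\item\label{d:cell} Let $\chi_i\colon P_i\To p_i$ be pointwise cartesian over $(\xi_{i-1},\xi_i)$, and let $f,g,v$ lie in $\bL$. Precomposition with $(\chi_1,\dots,\chi_n)$ is a bijection from cells $(p_1,\dots,p_n)\To v$ over $(f,g)$ to cells $(P_1,\dots,P_n)\To v$ over $(\xi_0\tc f,\xi_n\tc g)$. For $n=0$, we precompose with $1_{\xi_0}$.
\end{enumerate}
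\end{proposition}
\begin{proof}
\ref{d:loose} The components of the restriction $P$ exist because coprojections are pulling. Its actions are obtained by pasting the cells of the cocones to the cartesian cells and factoring. Their laws follow from uniqueness of factorizations. The same construction restricts any loose arrow $L_0\lto\cB$ of $\ov\bL$ along $\xi_0$.

Conversely, let $\xi\colon\cA\to\Xi$ be a versatile collage, and let $P\colon\cA\lto\cB$ be any loose arrow of $\ov\bL$. For each $b$, (L) gives $p_b\colon\Xi\lto|b|$ and a pointwise cartesian cell $P(-,b)\To p_b$. By (M), the composite
\[
(P(-,b),\cB(b,b'))\To P(-,b')\To p_{b'}
\]
comes from a unique cell $(p_b,\cB(b,b'))\To p_{b'}$. Uniqueness in (M) shows that these cells form an action. So $P$ has a pointwise cartesian cell over $(\xi,\id)$ to a loose arrow $\Xi\lto\cB$. Apply this on the left and then its mirror image on the right.

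\ref{d:cart} Factor a given cell componentwise. The resulting family is balanced, since the equations can be tested after composition with the cartesian components. Composing with $1_{\xi_0}$ means composing each component with a cell $(\xi_0)_{aa'}$, and these are cartesian by Fact~\ref{fact:kaw}\ref{k:strong}.

\ref{d:cell} Each $\chi_i$ factors as a pointwise cartesian cell over $(\id,\xi_i)$ followed by one over $(\xi_{i-1},\id)$. The map in question is therefore a composite of $n+1$ maps, each replacing a single vertex $L_j$ by $\cA_j$. Consider one of them, with $\xi_j$ a versatile collage, and let $\beta$ be a cell in its codomain.

Fix an object at each of the other top vertices. The corresponding components of $\beta$ form a cell as in (M), so they come from a unique cell of $\bL$. These cells form the only possible preimage $\alpha$ of $\beta$. The balancing of $\alpha$ at another vertex is an equation between two cells of $\bL$ having $L_j$ as a top vertex. By (M), it can be tested after precomposition with the cartesian cells. These commute with the actions, so the equation becomes the balancing of $\beta$ at that vertex.
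\end{proof}

\section{Axiomatization of double categories of profunctors}\label{sec:axiom}
\subsection{Arbitrary bases}
We first prove a relative statement, which will be applied twice.

\begin{theorem}\label{thm:recognition}
Let $\bX\subseteq\bL$ be a full sub-AVDC, and let $\mathcal C$ be a class of objects of $\ov\bX$. Suppose that each $\bX$-category in $\mathcal C$ has a versatile collage $\xi$ in $\bL$, and that every tight arrow from an object of $\bX$ to its vertex is $h\tc\xi_a$ for a unique pair $(a,h)$. Then the following are admissibly equivalent:
\begin{itemize}
\item the full sub-AVDC of $\ov\bX$ on $\mathcal C$;
\item the full sub-AVDC of $\bL$ on the codomains of presentations with domain in $\mathcal C$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\bX$ is full in $\bL$, $\ov\bX$ is full in $\ov\bL$. Define an AVDC $\bP$ as follows.
\begin{itemize}
\item An object is a presentation $\xi\colon\cA\to L$ with $\cA\in\mathcal C$.
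\item A tight arrow $\xi\to\xi'$ is a pair $(H,h)$ with $H\tc\xi'=\xi\tc h$.
\item A loose arrow $\xi\lto\xi'$ is a pointwise cartesian cell $\chi\colon P\To p$ over $(\xi,\xi')$.
\item A cell $(\chi_1,\dots,\chi_n)\To\chi$ is a pair $(\beta,\alpha)$ of cells over the given sides such that $\beta\tc\chi=(\chi_1,\dots,\chi_n)\tc\alpha$. Here an empty path at $\xi$ is read as $1_\xi$.
\end{itemize}
Composition is componentwise. There are projections from $\bP$ to the two AVDCs in the statement, and we show that both satisfy Lemma~\ref{lem:surj}.

Both are surjective on objects. Both are surjective on loose arrows with given ends, by Proposition~\ref{prop:descent}\ref{d:loose}. In a cell, each $\beta$ determines a unique $\alpha$ by Proposition~\ref{prop:descent}\ref{d:cell}, and each $\alpha$ a unique $\beta$ by Proposition~\ref{prop:descent}\ref{d:cart}. In a tight arrow, each $H$ determines a unique $h$ by (T).

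It remains to factor $l=\xi\tc h$ uniquely through $\xi'$, which we may assume to be a versatile collage. By hypothesis, $l_a=H_a\tc\xi'_{Ha}$ for a unique object $Ha$ and a unique tight arrow $H_a$. The cell $\xi'_{Ha,Ha'}$ is cartesian, so $l_{aa'}=H_{aa'}\tc\xi'_{Ha,Ha'}$ for a unique $H_{aa'}$. After composition with these cartesian cells, the functor laws for $H$ become the cocone laws for $l$. Thus $H$ is the required unique factorization.
\end{proof}

\begin{definition}
An AVDC is \textit{atomically generated} if it has all large versatile collages, and each of its objects is an atom or a versatile collage of atoms.
\end{definition}

\begin{lemma}\label{lem:generated}
For every AVDC $\bX$, the AVDC $\ov\bX$ is atomically generated. The unital part of $\ov{\bX^\flat}$ is $\Prof\bX$.
\end{lemma}
\begin{proof}
Let $\cF$ be an $\ov\bX$-category, and form $\cF^\natural$ in $\Prof{\bX^+}$. All its homs have length $1$, so it is an $\bX$-category. Conditions (T) and (M) pass to $\ov\bX$, which is full on tight arrows and cells. So does (L), because the two constructions in Fact~\ref{fact:kaw}\ref{k:flat} only reindex components.

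A tight arrow $x\to\cF^\natural$ with $x\in\bX$ is a pair $(s,a)$ together with an arrow $x\to|a|$. This is the same as an index $s$ and an arrow $x\to|s|$. Every versatile collage of $\cF$ is isomorphic to $\cF^\natural$, so $x$ is an atom. Now regard an $\bX$-category $\cA$ as a diagram $\cF$ in $\bX\subseteq\ov\bX$. Then $\cF^\natural$ is $\cA$ with its objects renamed, so $\cA$ is a versatile collage of atoms.

Finally, each $\bX$-category has its hom profunctor as loose unit. No object of $\bX^\flat$ has a loose unit, since that would require a 0-coary cell with nonempty top.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bL$ be an AVDC.
\begin{enumerate}
\item\label{m:1} $\bL$ is admissibly equivalent to $\ov\bX$ for some AVDC $\bX$ if and only if it is atomically generated. In that case one may take for $\bX$ the full sub-AVDC of atoms, and the unital part of $\bL$ is then admissibly equivalent to $\Prof\bX$.
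\item\label{m:2} $\bL$ is (admissibly) equivalent to $\Prof\bX$ for some AVDC $\bX$ if and only if it is (admissibly) equivalent to the unital part of an atomically generated AVDC.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{m:1} Necessity follows from Lemma~\ref{lem:generated} and Fact~\ref{fact:kaw}\ref{k:unique}\ref{k:invariant}. For sufficiency, apply Theorem~\ref{thm:recognition} with $\bX$ the atoms and $\mathcal C$ all objects of $\ov\bX$.

Taking instead for $\mathcal C$ the $\bX$-categories shows that $\Prof\bX$ is admissibly equivalent to the full sub-AVDC of versatile collages of atoms. These objects have loose units by Fact~\ref{fact:kaw}\ref{k:strong}. Conversely, an object with a loose unit is the versatile collapse of that unit: cocones, modules and cells for the monoid $U_A$ are just tight arrows, loose arrows and cells for $A$. So an atom with a loose unit is itself a collage of atoms, and the full sub-AVDC above is the unital part.

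\ref{m:2} Combine \ref{m:1} with Lemma~\ref{lem:generated}.
\end{proof}

Recall that a full sub-AVDC is \textit{collage-dense} if it consists of atoms and every object is a large versatile collage of its objects. The next statement is \cite[Theorem 4.25]{Kaw25} without iso-fibrancy.

\begin{corollary}\label{cor:unital}
The following are equivalent for an AVDC $\bL$:
\begin{enumerate}
\item $\bL$ is admissibly equivalent to $\Prof\bX$ for some AVDC $\bX$ with loose units.
\item $\bL$ has large versatile collages and a collage-dense full sub-AVDC.
\end{enumerate}
\end{corollary}
\begin{proof}
[(i)$\implies$(ii)] The one-object categories $U_x$, for $x\in\bX$, form a collage-dense full sub-AVDC of $\Prof\bX$ \cite[Proposition 4.15]{Kaw25}. Now use Fact~\ref{fact:kaw}.

[(ii)$\implies$(i)] Let $\bX$ be collage-dense. Every object of $\bL$ is a collage and so has a loose unit. Hence $\bX$ has loose units. Apply Theorem~\ref{thm:recognition} with $\mathcal C$ the $\bX$-categories.
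\end{proof}

\begin{remark}
The same proofs characterize $\Mod(\bX)$ for arbitrary $\bX$. One replaces collages by collapses throughout, including in the definition of atoms, and keeps only the one-object categories in $\ov\bX$.
\end{remark}

\subsection{Bases with approximate units}\label{sec:approx}
We now look for a condition on $\bL$ itself that goes beyond the unital case. In this subsection $\bL$ is a virtual equipment.

\begin{definition}
A homomorphism of monoids in a VDC $\bX$ is a \textit{refinement} if its underlying tight arrow is invertible. We say that $\bX$ has \textit{approximate units} if every object carries a monoid and the following hold for all monoids $E,F$, on objects $x,y$.
\begin{enumerate}
\item[(U1)] For each $f\colon x\to y$, there are a refinement $w\colon E'\to E$, with underlying arrow $w_0$, and a homomorphism $E'\to F$ with underlying arrow $w_0\tc f$.
\item[(U2)] Any two homomorphisms $E\to F$ with the same underlying arrow are equalized by a refinement $E'\to E$.
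\end{enumerate}
\end{definition}

If $\bX$ has units, one can take $E'=U_x$. A multicategory has approximate units exactly when its category of monoids is cofiltered. This holds whenever the multicategory has finite limits.

\begin{definition}
A \textit{cover} in $\bL$ is the coprojection of a versatile collapse. An object $A$ is \textit{locally collage-atomic} if the following hold for every cover $A_0\to A$ and every versatile collage $\xi\colon\cF\to\Xi$.
\begin{enumerate}
\item[(A1)] For each $f\colon A_0\to\Xi$, there is a cover $w\colon A_1\to A_0$ such that $w\tc f$ factors through some $\xi_s$.
\item[(A2)] If $h\tc\xi_s=h'\tc\xi_{s'}\colon A_0\to\Xi$, then $s=s'$ and $w\tc h=w\tc h'$ for some cover $w\colon A_1\to A_0$.
\end{enumerate}
\end{definition}

Identities are covers. For a cover $w\colon A\to B$, write $K_w$ for the monoid $B(w,w)$. By Fact~\ref{fact:kaw}\ref{k:strong}, any monoid with collapse $w$ is isomorphic to $K_w$. So $w$ is the versatile collapse of $K_w$.

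\begin{lemma}\label{lem:covers}
Suppose that $\bL$ has large versatile collages.
\begin{enumerate}
\item\label{c:comp} Covers are closed under composition.
\item\label{c:normal} The vertex of a versatile collage of $\cF$ is also the vertex of a versatile collage of a normal $\bL$-category, whose colors are the collapses of the monoids $\cF(s,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\colon\cF\to\cG$ be an $\bL$-functor that is the identity on objects, such that each $H_s$ is a cover and each $H_{ss'}$ is cartesian. We claim that precomposition with $H$ is a bijection on cocones.

The identity cells of $\cG$ induce homomorphisms $K_{H_s}\to\cF(s,s)$. Through these, $\cF(s,s')$ is a bimodule, and $H_{ss'}$ is a pointwise cartesian cell over the two collapses. A cocone $l$ from $\cF$ restricts to a cocone from each $K_{H_s}$, which determines a tight arrow $l'_s$ by (T). The cell $l_{ss'}$ is balanced for the bimodule structure, by the composition law for $l$. By Proposition~\ref{prop:descent}\ref{d:cell}, it therefore equals $H_{ss'}\tc l'_{ss'}$ for a unique $l'_{ss'}$. Injectivity in the same statement gives the cocone laws for $l'$. Both steps were forced, which proves the claim. By Fact~\ref{fact:kaw}\ref{k:unique}, a cocone $\xi$ from $\cG$ is then versatile if and only if $H\tc\xi$ is.

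\ref{c:comp} For covers $w\colon A\to B$ and $v\colon B\to C$, apply this to $\cG=K_v$ and $\cF=K_v(w,w)$.

\ref{c:normal} Let $H_s$ be the collapse of $\cF(s,s)$. By Proposition~\ref{prop:descent}\ref{d:loose}, the bimodule $\cF(s,s')$ has a cartesian cell $H_{ss'}$ to a loose arrow $\cG(s,s')$ between the collapses. For $s=s'$ we can take the loose unit, by Fact~\ref{fact:kaw}\ref{k:strong}. The composition cells of $\cF$ are balanced, so they descend by Proposition~\ref{prop:descent}\ref{d:cell}. The category laws descend by injectivity. This gives a normal $\cG$ and a functor $H$ as in the claim.
\end{proof}

The base will be built from pro-objects. Recall that a pro-object $x$ of a category is a cofiltered diagram $(x_i)$, with $\Hom(x,L)=\operatorname{colim}_i\Hom(x_i,L)$ and $\Hom(x,y)=\lim_j\Hom(x,y_j)$.

\begin{construction}\label{con:germs}
Given a family of pro-objects of the tight category of $\bL$, define a VDC with these objects and their morphisms as tight arrows. A loose arrow $x\lto y$ is a formal expression $p\langle f,g\rangle$, where $p\colon A\lto B$ is in $\bL$, $f\colon x\to A$ and $g\colon y\to B$.

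Consider a boundary with top arrows $p_i\langle f_i,g_i\rangle\colon x_{i-1}\lto x_i$ for $1\le i\le n$, sides $h,k$, and bottom $q\langle f,g\rangle$. Put $g_0=h\tc f$ and $f_{n+1}=k\tc g$. A \textit{frame} consists of arrows $s_i\colon x_i\to S_i$ to objects of $\bL$, for $0\le i\le n$, and factorizations
\[
g_i=s_i\tc g'_i,\qquad f_{i+1}=s_i\tc f'_{i+1}.
\]
Frames form a cofiltered category. Assign to a frame the set of cells
\[
(p_1(f'_1,g'_1),\dots,p_n(f'_n,g'_n))\To q\quad\text{over }(g'_0,f'_{n+1})
\]
in $\bL$. Morphisms of frames act by precomposition with the canonical cells between restrictions, or with a tight identity cell if $n=0$. The set of cells with the given boundary is the resulting filtered colimit.

To form $(\alpha_1,\dots,\alpha_r)\tc\beta$, first represent $\beta$ at a frame. Then represent the $\alpha_j$ at frames that use the same arrow $s_i$ at each shared vertex and whose sides factor through the frame of $\beta$, by the same arrow at a shared side. Each $\alpha_j$ now factors through the corresponding restriction in the top of $\beta$, and we compose in $\bL$. Any two such choices have a common refinement, so the result is well defined. Three layers of cells can be represented together in the same way, from the bottom up. Hence the associativity and unit laws follow from those of $\bL$.
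\end{construction}

This VDC has restrictions of loose arrows, namely $p\langle f,g\rangle(h,k)=p\langle h\tc f,k\tc g\rangle$. There are also canonical isomorphisms $p\langle s\tc f',s'\tc g'\rangle\cong p(f',g')\langle s,s'\rangle$. Since the colimits are filtered, finitely many cells and equations can always be represented at once, using a single projection $x\to x_i$ for each pro-object involved.

\begin{theorem}\label{thm:approx}
The following are equivalent for a virtual equipment $\bL$:
\begin{enumerate}
\item $\bL$ is equivalent to $\Prof\bX$ for some VDC $\bX$ with restrictions of loose arrows and approximate units.
\item $\bL$ has large versatile collages, and every object is a versatile collage of locally collage-atomic objects.
\end{enumerate}
\end{theorem}
\begin{proof}
[(i)$\implies$(ii)] Condition (ii) is invariant under equivalences of virtual equipments, so let $\bL=\Prof\bX$. By Fact~\ref{fact:kaw}\ref{k:flat}, covers are bijective on objects, every refinement $w\colon E'\to E$ is a cover (collapse $E(w,w)$), and every $\bX$-category is a collage of its one-object full subcategories. It therefore suffices to check (A1) and (A2) when $A_0$ is a monoid $E$.

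A functor $f\colon E\to\cF^\natural$ selects an object $(s,a)$ and a tight arrow into $|a|$. By (U1), after refining $E$, that arrow underlies a homomorphism $h$ to the monoid $|s|(a,a)$. Now $f$ and $h\tc\xi_s$ are homomorphisms into $\cF(s,s)(a,a)$ with the same underlying arrow. By (U2), they agree after a further refinement. This proves (A1). In (A2), the functors $h,h'$ select the same $(s,a)$ and the same underlying arrow, so (U2) applies directly.

[(ii)$\implies$(i)] A \textit{stage} of an object $B$ is a cover $w\colon A\to B$ with $A$ locally collage-atomic. Let $\bY\subseteq\bL$ be the full sub-AVDC on the objects that have a stage. By Lemma~\ref{lem:covers}\ref{c:comp}, $\bY$ is closed under collapses, and a cover followed by a stage is a stage.

\textit{Step 1: the base.} For $B\in\bY$, the stages of $B$ and the arrows over $B$ between them form a cofiltered category. Indeed, (A1) gives a cone over any two stages, and (A2) equalizes parallel arrows. Let $\hat B$ be the resulting pro-object, with projections $s_w\colon\hat B\to A$ and canonical arrow $\pi\colon\hat B\to B$.

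By (A1) and (A2), $\Hom(\hat B,-)$ sends covers to bijections. Composition with $\pi$ is therefore a bijection $\Hom(\hat B,\hat C)\cong\Hom(\hat B,C)$. Thus $B\mapsto\hat B$ is a functor that inverts covers, and $s_w$ corresponds to $\hat w^{-1}$.

Let $\bX$ be the VDC of Construction~\ref{con:germs} on the $\hat B$. The assignments $B\mapsto\hat B$ and $p\mapsto p\langle\pi,\pi\rangle$ define a functor $\bY^\flat\to\bX$. By \cite[Proposition 5.14]{CS10}, it lifts to a functor $\Gamma\colon\bY\to\Mod(\bX)$ that sends $B$ to the monoid $U_B\langle\pi,\pi\rangle$. At the stage $w$, this monoid is represented by $K_w$.

\textit{Step 2: $\Gamma$ is an equivalence.} Homomorphisms, cells, monoids and bimodules each consist of finitely many data subject to finitely many equations, so they can be computed at stages.
\begin{itemize}
\item The set of homomorphisms $\Gamma B\to\Gamma C$ is the filtered colimit, over stages $w$ of $B$, of the sets of cocones $K_w\to C$. By (T), each of these sets is $\Hom(B,C)$.
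\item The set of cells $(\Gamma p_1,\dots,\Gamma p_n)\To\Gamma q$ over $(\Gamma f,\Gamma g)$ is the filtered colimit, over stages $w_0,\dots,w_n$, of the sets of cells $(p_i(w_{i-1},w_i))_i\To q$ that are balanced for the $K_{w_i}$. By Proposition~\ref{prop:descent}\ref{d:cell}, each of these sets is the set of cells $(p_1,\dots,p_n)\To q$ over $(f,g)$. The case of 0-coary cells follows, since both sides have loose units.
\item A monoid on $\hat B$ is represented by a monoid on the domain $A$ of a stage $w$. Let $v\colon A\to C$ be its collapse. The given monoid is isomorphic to $K_v\langle s_w,s_w\rangle$, which is the restriction of $\Gamma C$ along the isomorphism $\hat w^{-1}\tc\hat v$.
\item A bimodule $\Gamma B\lto\Gamma C$ is represented by a bimodule $K_w\lto K_{w'}$. By Proposition~\ref{prop:descent}\ref{d:loose}, this is a restriction $p(w,w')$, so the given bimodule is isomorphic to $\Gamma p$.
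\end{itemize}
Since $\Mod(\bX)$ has restrictions, Fact~\ref{fact:equiv} applies.

It follows that $\bX$ has approximate units. An arrow $\hat B\to\hat C$ has the form $\hat w^{-1}\tc\hat h$ for a stage $w$, and $\Gamma w$ is a refinement. This gives (U1). If $\hat f=\hat g$, then $w\tc f=w\tc g$ for some stage $w$. This gives (U2).

\textit{Step 3: passing to collages.} By (ii) and Lemma~\ref{lem:covers}\ref{c:normal}, every object of $\bL$ is the collage of a normal $\bY$-category. Let $\xi\colon\cG\to\Xi$ be such a collage. The cell $\xi_{ss}$ is cartesian and $\cG$ is normal, so $1_{\xi_s}$ is cartesian.

Let $f\colon B\to\Xi$ with $B\in\bY$. By (A1), $w\tc f=h\tc\xi_s$ for some stage $w$. Factoring through $1_{\xi_s}$ lifts the cocone $K_w\to B\to\Xi$ to a cocone $K_w\to|s|$. By (T), we obtain $f'\colon B\to|s|$ with $f'\tc\xi_s=f$. Suppose also that $f''\tc\xi_{s'}=f$. By (A2), $s=s'$ and $w\tc f'=w\tc f''$ for some stage $w$. The two induced cocones from $K_w$ agree after composition with $1_{\xi_s}$, so they agree. Hence $f'=f''$.

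By Theorem~\ref{thm:recognition}, $\bL$ is equivalent to the full sub-AVDC of normal categories in $\Prof\bY$. Equivalences preserve normality, so Step 2 lets us replace $\bY$ by $\Mod(\bX)$. Since restrictions exist, we may then pass to strictly normal categories by Fact~\ref{fact:equiv}. Lemma~\ref{lem:normal} identifies the result with $\Prof\bX$.
\end{proof}

\begin{example}\label{ex:finab}
The multicategory $\bX$ of finite abelian groups and multilinear maps has finite limits, so Theorem~\ref{thm:approx} applies to $\Prof\bX$. Yet $\Prof\bX$ has no atoms. An atom is a retract of one of its one-object full subcategories, so it is a finite ring $R$. If $p$ is a prime not dividing the order of $R$, the cover $R\times\mathbb Z/p\to R$ has no section, a contradiction. Thus $\Prof\bX$ is not admissibly equivalent to the profunctors over any base with units.
\end{example}

\section{Non-axiomatizability over arbitrary bases}\label{sec:no}
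We regard an AVDC as a many-sorted structure, with sorts for objects, tight arrows, loose arrows and cells, and with relations for boundaries, identities and composition. The logic $\Lil$ allows arbitrary conjunctions and quantification over tuples of fewer than $\lambda$ variables. For $\lambda\ge|\mathcal U_1|$, it expresses the existence of large versatile collages, atomicity and local atomicity. So conditions (ii) of Corollary~\ref{cor:unital} and of Theorem~\ref{thm:approx} are sentences of $\Lil$.

To show that no such sentence works for all bases, we construct an AVDC with two sets of cells that can be permuted independently. Any presentation of it as $\Mod(\bW)$ will nevertheless force an injection from one set into the other.

\subsection{A base of bracketings}
Let $J$ be the five-element poset with
\[
\ja,\jb\ <\ \jc,\jd\ <\ \jt,
\]
where $\ja,\jb$ are incomparable and so are $\jc,\jd$. A \textit{bracketing} of a word in $J$ is a partition of its positions into nonempty intervals, called \textit{blocks}.

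Let $\Sigma$ be a nonempty subset of $\{\jc,\jd\}$. A block is \textit{$\Sigma$-light} if all its letters lie below a single element of $\Sigma$, and \textit{$\Sigma$-heavy} otherwise. The \textit{$\Sigma$-trace} of a bracketing is the set of its $\Sigma$-heavy blocks, with the positions carrying the letter $\ja$ deleted from each. A \textit{$\Sigma$-bracketing} is a class of bracketings with the same $\Sigma$-trace.

Bracketings can be juxtaposed. They can also be \textit{pulled back} along a substitution that replaces each letter $u$ by a possibly empty word in letters $\le u$: each block is replaced by its preimage, and empty blocks are dropped. Both operations respect traces. For pullback, this is because preimages of light blocks are light, $\ja$ is minimal, and letters $\ja$ do not affect heaviness. Moreover, the $\{\jc\}$-trace and the $\{\jd\}$-trace each determine the $\{\jc,\jd\}$-trace.

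\begin{construction}
For a set $I$, the VDC $\bX_I$ has objects $0,1,2$ and only identity tight arrows. Its loose arrows are
\[
e_0\colon0\lto0,\quad m\colon0\lto1,\quad u\colon1\lto1\ \ (u\in J),\quad n\colon1\lto2,\quad e_2\colon2\lto2,\quad k\colon0\lto2.
\]
Occurrences of $e_0$ and $e_2$ in the top of a cell are ignored. With this convention, and with $\mathbf u$ ranging over words in $J$, the cells are as follows.
\begin{itemize}
\item There is one cell of each form $()\To e_0$, $()\To e_2$ and $k\To k$.
\item For $v\in J$, there is one cell $\mathbf u\To v$ if all letters of $\mathbf u$ are $\le v$, and none otherwise.
\item A cell $(m,\mathbf u)\To m$ is a $\{\jc\}$-bracketing of $\mathbf u$.
\item A cell $(\mathbf u,n)\To n$ is a $\{\jd\}$-bracketing of $\mathbf u$.
\item A cell $(m,\mathbf u,n)\To k$ is a $\{\jc,\jd\}$-bracketing of $\mathbf u$ together with a \textit{label} $i\in I$. We call these cells \textit{labelled}.
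\end{itemize}
Substituting into letters of $J$ pulls back the bracketing. Substituting into $m$ or $n$ juxtaposes bracketings. Labels are retained. Pullback is functorial and commutes with juxtaposition, so composition is associative and unital.
\end{construction}

The monoids in $\bX_I$ are $e_0$, $e_2$ and the elements $E\in J$, each with a unique structure. There is a homomorphism $E\to F$ exactly when $E\le F$. The bimodules $E\lto F$ are the elements $u\ge E,F$, written $u_{EF}$.

There is exactly one cell $(m,E)\To m$. It is associative if and only if the bracketings $[EE]$ and $[E][E]$ have the same $\{\jc\}$-trace, that is, if and only if $E\le\jc$. So there is exactly one bimodule $m_E\colon e_0\lto E$ for $E\le\jc$, and none for other $E$. Likewise there is exactly one $n_E\colon E\lto e_2$ for $E\le\jd$, and none for other $E$. The remaining bimodules are $e_0$, $e_2$ and $k$.

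\begin{lemma}\label{lem:balanced}
Consider a boundary in $\Mod(\bX_I)$ whose top contains $m$ or $n$. Let $u_1\cdots u_r$ be its word, and let $E_0,\dots,E_r$ be the monoids at the gaps of this word, including its two ends. A cell of $\bX_I$ with this boundary, given by a $\Sigma$-bracketing, is balanced if and only if every $\Sigma$-heavy block has the monoid $\ja$ at both ends.
\end{lemma}
\begin{proof}
Balancing at the objects $0$ and $2$ is automatic. At the $i$th gap, it compares two bracketings of the word with the letter $E_i$ inserted. The new letter joins the block on its left in one, and the block on its right in the other. If there is no block on that side, it forms a block by itself. Such a block is $\Sigma$-light, because $E_i$ then acts on $m$ or $n$.

If the gap lies inside a block, the two bracketings coincide. Otherwise, note that $E_i$ lies below the adjacent letters, so inserting it does not affect heaviness. The traces are therefore equal exactly when $E_i=\ja$ or no adjacent block is heavy.
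\end{proof}

\subsection{The weight of a cell}
For $E\le u$ in $J\setminus\{\jt\}$, put $\delta(E,u)=1$ if $(E,u)=(\jb,\jd)$, and $\delta(E,u)=0$ otherwise. This poset has no chain of three distinct elements, so $\delta(E,v)=\delta(E,u)+\delta(u,v)$ whenever $E\le u\le v$.

In the notation of Lemma~\ref{lem:balanced}, the \textit{value} of a block $u_{i+1}\cdots u_j$ is $0$ if the block is $\{\jc,\jd\}$-heavy. Otherwise it is $\sum_{l=i+1}^{j}\bigl(\delta(E_{l-1},u_l)-\delta(E_l,u_l)\bigr)$. If all letters of the block lie below some $v\ne\jt$, the sum telescopes to
\begin{equation}\label{eq:value}
\delta(E_i,v)-\delta(E_j,v).
\end{equation}
In particular, every block with $\ja$ at both ends has value $0$.

\begin{definition}
The \textit{weight} of a labelled cell of $\Mod(\bX_I)$ is $\delta(E_r,\jd)$ plus the sum of the values of its blocks.
\end{definition}

A letter $\ja$ has the monoid $\ja$ on both sides and contributes $0$. The sum may therefore be taken over the positions that do not occur in the trace, so the weight is well defined. The cells $(m_\ja,n_\ja)\To k$ have weight $0$, and the cells $(m_\jb,n_\jb)\To k$ have weight $1$. Each of these two sets of cells is a copy of $I$.

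\begin{lemma}\label{lem:weight}
A composite of 1-coary cells in $\Mod(\bX_I)$ has at most one labelled factor. It is labelled if and only if it has one, and it then has the same label and the same weight as that factor.
\end{lemma}
\begin{proof}
Everything except the assertion on weights is read off from the boundaries. Postcomposing a labelled cell changes neither its word nor its bracketing.

Let $\theta$ be labelled, with word $v_1\cdots v_s$ and monoids $F_0,\dots,F_s$. Precompose it with $(\alpha_0,\dots,\alpha_{s+1})$, where $\alpha_0$ has bottom $m$ and $\alpha_{s+1}$ has bottom $n$. Let $G_j\to F_j$ be the tight arrow between $\alpha_j$ and $\alpha_{j+1}$. The composite has three kinds of blocks.

By Lemma~\ref{lem:balanced}, a block of $\alpha_0$ lies below $\jc$ or has $\ja$ at both ends. In either case its value is $0$.

A block of $\alpha_{s+1}$ lies below $\jd$ or has $\ja$ at both ends. In either case its value is \eqref{eq:value} with $v=\jd$. Together with the first term of the weight, these values add up to
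\[
\delta(G_s,\jd)=\delta(G_s,F_s)+\delta(F_s,\jd).
\]

Finally, consider the preimage of a block $v_{i+1}\cdots v_j$ of $\theta$, giving it value $0$ if it is empty. Its value exceeds that of the original block by $\delta(G_i,F_i)-\delta(G_j,F_j)$. For a light block, this follows from \eqref{eq:value}. For a heavy block, $F_i=F_j=\ja$, hence $G_i=G_j=\ja$, and all terms vanish. These differences add up to $\delta(G_0,F_0)-\delta(G_s,F_s)$.

Since $F_0\le\jc$, we have $\delta(G_0,F_0)=0$. Adding the three contributions gives the weight of $\theta$.
\end{proof}

\subsection{The impossibility theorem}
\begin{theorem}\label{thm:no}
For every infinite cardinal $\lambda$, there are a VDC $\bX$, with three objects and only identity tight arrows, and a sub-AVDC $\bL\subseteq\Prof\bX$ such that:
\begin{enumerate}
\item\label{n:1} The inclusion is $\Lil$-elementary, and both AVDCs are virtual equipments with all large versatile collages.
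\item\label{n:2} $\bL$ is not equivalent to $\Mod(\bW)$ for any AVDC $\bW$. In particular, it is not equivalent to any $\Prof\bW$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\lambda$ is regular and at least $|\mathcal U_1|$. Choose sets $Q\subseteq I$ with $|Q|=\lambda$ and $|I|=\lambda^+$, and put $\bX=\bX_I$.

By Lemma~\ref{lem:normal}, we regard each object, arrow and cell $z$ of $\Prof\bX$ as a large family of data in $\Mod(\bX)^\flat$. The \textit{support} of $z$ is the set of labels of the labelled cells of nonzero weight that occur in $z$ or in the data of its boundary. It has fewer than $\lambda$ elements. Let $\bL$ consist of the $z$ whose support is contained in $Q$. By Lemma~\ref{lem:weight}, this is a sub-AVDC.

\ref{n:1} Let $\sigma$ be a permutation of $I$. Apply it to the labels of cells of nonzero weight, and leave everything else fixed. By Lemma~\ref{lem:weight}, this is an automorphism of $\Mod(\bX)^\flat$. It induces an automorphism of $\Prof\bX$, which fixes $z$ whenever $\sigma$ fixes the support of $z$ pointwise.

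Let $\vec z$ in $\bL$ and $\vec z\,'$ in $\Prof\bX$ be tuples of length less than $\lambda$. Some $\sigma$ fixes the supports of $\vec z$ pointwise and moves those of $\vec z\,'$ into $Q$. The induced automorphism fixes $\vec z$ and moves $\vec z\,'$ into $\bL$. So any existential formula with parameters in $\bL$ that holds in $\Prof\bX$ has witnesses in $\bL$. Induction on formulas, as in the Tarski--Vaught test, shows that the inclusion is $\Lil$-elementary. Restrictions and versatile collages exist in $\Prof\bX$, and hence in $\bL$.

\ref{n:2} The AVDC $\bL$ contains all monoids, homomorphisms and bimodules of $\bX$, and all unlabelled cells between them. It contains cells $\theta_i\colon(m_\ja,n_\ja)\To k$ for all $i\in I$, but only $|Q|$ cells $(m_\jb,n_\jb)\To k$. Every other cell used below is unlabelled and is the only cell with its boundary, so we may name it by its boundary.

Suppose that $\Phi\colon\bL\to\Mod(\bW)$ is an equivalence. For $z$ in $\bL^\flat$, write $[z]$ for the object, arrow or cell of $\bW$ underlying $\Phi z$. This defines a functor $\bL^\flat\to\bW$. Since $\Phi$ preserves loose units, we may identify $[F_{FF}]$ with the loose arrow of the monoid $\Phi F$. The actions of $\Phi F$ are then the images of the actions in $\bL$.

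\textit{Claim 1. For $E\le F$ in $J$, both $[E\to F]$ and $[F_{EE}\To F_{FF}]$ are invertible.}

By Fact~\ref{fact:kaw}\ref{k:flat}, $F$ is the versatile collapse in $\Prof\bX$ of the monoid $F_{EE}$ on $E$. By \ref{n:1}, the same holds in $\bL$. Equivalences preserve (T), so $\Phi F$ is the vertex of a cocone satisfying (T) from the monoid $T=\Phi(F_{EE})$. The collapse $T^\natural$ in $\Mod(\bW)$ has underlying object $[E]$ and underlying loose arrow $[F_{EE}]$. The comparison $\kappa\colon T^\natural\to\Phi F$ is an isomorphism, and its two components are the ones in the claim.

\textit{Claim 2. The cell $[m_E\To m_\jc]$ is invertible for $E\le\jc$, and $[n_E\To n_\jd]$ is invertible for $E\le\jd$.}

Take $F=\jc$ above. The monoid $\jc_{EE}$ acts on $m_E$. So $[m_E]$ underlies a bimodule $m'\colon\Phi e_0\lto T^\natural$, and the identity of $[m_E]$ underlies a cell $\Phi m_E\To m'$. By Fact~\ref{fact:equiv} and the existence of restrictions in $\bL$, there is an invertible cell $m'\To\Phi p$ over $(\id,\kappa)$ for some $p\colon e_0\lto\jc$. The only such $p$ is $m_\jc$. The composite $\Phi m_E\To\Phi m_\jc$ lies over $(\id,\Phi(E\to\jc))$, so it is the image of the unique cell $m_E\To m_\jc$. Its underlying cell is invertible by construction. The case of $n_E$ is symmetric.

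By Claim 1, the tight arrow $\tau=[\jb\to F]\tc[\ja\to F]^{-1}$ is the same for $F=\jc,\jd,\jt$. Define cells of $\bW$ by
\begin{align*}
\mu&=[m_\jb\To m_\jc]\tc[m_\ja\To m_\jc]^{-1}&&\text{over }(\id,\tau),\\
\nu&=[n_\jb\To n_\jd]\tc[n_\ja\To n_\jd]^{-1}&&\text{over }(\tau,\id),\\
\varphi_F&=[\jb_{\jb\jb}\To F_{FF}]\tc[F_{\ja\ja}\To F_{FF}]^{-1}&&\text{over }(\tau,\tau),\quad F=\jc,\jd,\jt.
\end{align*}
Composing with the invertible cell $[\jt_{\ja\ja}\To\jt_{\jt\jt}]$ shows that
\begin{equation}\label{eq:phi}
\varphi_\jc\tc[\jc_{\ja\ja}\To\jt_{\ja\ja}]=\varphi_\jt=\varphi_\jd\tc[\jd_{\ja\ja}\To\jt_{\ja\ja}].
\end{equation}
Let $\rho_E\colon(m_E,E_{EE})\To m_E$ and $\ell_E\colon(E_{EE},n_E)\To n_E$ be the actions. By Lemma~\ref{lem:balanced}, there are also cells $\rho\colon(m_\ja,\jt_{\ja\ja})\To m_\ja$ and $\ell\colon(\jt_{\ja\ja},n_\ja)\To n_\ja$. We have
\begin{equation}\label{eq:actions}
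[\rho_\jb]\tc\mu=(\mu,\varphi_\jt)\tc[\rho],\qquad[\ell_\jb]\tc\nu=(\varphi_\jt,\nu)\tc[\ell].
\end{equation}
To prove the first equation, compose both sides with the invertible cell $[m_\ja\To m_\jc]$. The left side becomes $([m_\jb\To m_\jc],[\jb_{\jb\jb}\To\jc_{\jc\jc}])\tc[\rho_\jc]$. By \eqref{eq:phi} and the uniqueness of the cell $(m_\ja,\jc_{\ja\ja})\To m_\jc$, the right side becomes
\[
(\mu,\varphi_\jc)\tc([m_\ja\To m_\jc],[\jc_{\ja\ja}\To\jc_{\jc\jc}])\tc[\rho_\jc],
\]
which is the same cell. The second equation is symmetric, using $\jd$.

For $i\in I$, put $\theta'_i=(\mu,\nu)\tc[\theta_i]$. In $\bL$ we have $(\rho,1)\tc\theta_i=(1,\ell)\tc\theta_i$, since the word $\jt$ has only one bracketing. Hence \eqref{eq:actions} gives
\[
([\rho_\jb],1)\tc\theta'_i
=(\mu,\varphi_\jt,\nu)\tc[(\rho,1)\tc\theta_i]
=(\mu,\varphi_\jt,\nu)\tc[(1,\ell)\tc\theta_i]
=(1,[\ell_\jb])\tc\theta'_i .
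\]
So $\theta'_i$ is balanced at $\Phi\jb$. It is also balanced at the two outer vertices, because $\mu$ and $\nu$ commute with the actions of $\Phi e_0$ and $\Phi e_2$, respectively. Thus $\theta'_i$ is a cell $(\Phi m_\jb,\Phi n_\jb)\To\Phi k$ of $\Mod(\bW)$.

The $\theta'_i$ are pairwise distinct, since $\mu$ and $\nu$ are invertible and $\Phi$ is faithful. As $\Phi$ is bijective on cells, we obtain $|I|\le|Q|$, a contradiction. The last assertion follows from $\Prof\bW=\Mod(\Mat\bW)$.
\end{proof}

\begin{corollary}
For no $\lambda$ does a class of sentences of $\Lil$ define the AVDCs that are equivalent to $\Prof\bX$ for some $\bX$. The same holds with $\Mod(\bX)$ in place of $\Prof\bX$, with admissible equivalence in place of equivalence, and within the class of virtual equipments with all large versatile collages.
\end{corollary}
\begin{proof}
The two AVDCs of Theorem~\ref{thm:no} satisfy the same sentences. One of them lies in each of these classes, and the other lies in none.
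\end{proof}

\begin{remark}
The obstruction is already present for multicategories. Let $\mathcal V$ have the loose arrows of $\bX_I$ as objects and its cells as multimorphisms, with no multimorphisms out of non-composable lists. In a $\mathcal V$-category, the hom $\cA(a,a)$ determines a color $0$, $1$ or $2$ for $a$. The existence of the structure cells forces all other data to respect these colors. Hence $\Prof{\mathcal V}\cong\Prof{\bX_I}$.
\end{remark}

\begin{thebibliography}{CKW87}
\bibitem[AM24]{AM24} N.~Arkor and D.~McDermott, \textit{The nerve theorem for relative monads}, arXiv:2404.01281.
\bibitem[Ark24]{Ark24} N.~Arkor, \textit{A recipe for enriched categories}, conference talk, 2024.
\bibitem[CKW87]{CKW87} A.~Carboni, S.~Kasangian and R.~Walters, \textit{An axiomatics for bicategories of modules}, J. Pure Appl. Algebra 45 (1987).
\bibitem[CS10]{CS10} G.~S.~H.~Cruttwell and M.~A.~Shulman, \textit{A unified framework for generalized multicategories}, Theory Appl. Categ. 24 (2010).
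\bibitem[DPP06]{DPP06} R.~Dawson, R.~Par\'e and D.~Pronk, \textit{Paths in double categories}, Theory Appl. Categ. 16 (2006).
\bibitem[FL25]{FL25} S.~Fujii and S.~Lack, \textit{The familial nature of enrichment over virtual double categories}, arXiv:2507.05529.
\bibitem[GS16]{GS16} R.~Garner and M.~Shulman, \textit{Enriched categories as a free cocompletion}, Adv. Math. 289 (2016).
\bibitem[GZ67]{GZ67} P.~Gabriel and M.~Zisman, \textit{Calculus of fractions and homotopy theory}, Springer, 1967.
\bibitem[Kaw25]{Kaw25} Y.~Kawase, \textit{Double categories of profunctors}, arXiv:2504.11099.
\bibitem[Kou20]{Kou20} S.~R.~Koudenburg, \textit{Augmented virtual double categories}, Theory Appl. Categ. 35 (2020).
\bibitem[Lei02]{Lei02} T.~Leinster, \textit{Generalized enrichment of categories}, J. Pure Appl. Algebra 168 (2002).
\bibitem[Sch15]{Sch15} P.~Schultz, \textit{Regular and exact (virtual) double categories}, arXiv:1505.00712.
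\bibitem[Str81]{Str81} R.~Street, \textit{Cauchy characterization of enriched categories}, Rend. Sem. Mat. Fis. Milano 51 (1981).
\end{thebibliography}
\end{document}
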